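\documentclass[a4paper,11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\mc}{m_{\eta^\pm}}
\newcommand{\se}{\bar\sigma_{\chi e}}
\newcommand{\Br}{\mathcal{B}}

\title{MeV neutrino dark matter: Flavour blind spots and the maximal electron recoil}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the SLIM model, the lighter of two right-handed neutrinos is a thermal dark matter (DM) candidate of MeV to GeV mass, and the active neutrinos become massive at one loop. A numerical scan had indicated that lepton flavour violation limits the DM-electron cross section to $10^{-52}$~cm$^2$, and that the branching ratio of $\mu\to e\gamma$ cannot fall below about $10^{-17}$. We solve the flavour structure analytically and find that neither statement holds in general. We prove an upper bound on the cross section that is independent of the mediator mass, the scalar potential and the cosmological history, and we show that it is optimal. It is set by $\tau\to e\gamma$ and equals $1.7\cdot10^{-47}$~cm$^2$ for normal and $1.0\cdot10^{-45}$~cm$^2$ for inverted ordering. An explicit thermal relic reaches $1.0\cdot10^{-47}$~cm$^2$. We also give the necessary and sufficient condition for $\mu\to e\gamma$ to vanish, and a lower bound on the three radiative decays together that no cancellation evades. Finally, we point out that the scalar couplings scanned previously are excluded by the $Z$ width, and that the relic density implies a spin-dependent scattering on nucleons.
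\end{abstract}

\section{Introduction}

The dark matter (DM) abundance $\Omega h^2\simeq0.12$ \cite{Planck} and the neutrino mass differences \cite{NuFit} are both measured at the per cent level, and the Standard Model (SM) accounts for neither. Scotogenic models connect the two by generating neutrino masses in a loop of particles that are odd under a $Z_2$ symmetry \cite{Tao,Ma}. For DM at the weak scale, lepton flavour violation (LFV) is among their most sensitive tests \cite{Kubo,Toma,Vicente}.

The SLIM (Scalar as Light as MeV) models carry this connection to much lower masses \cite{Boehm,Farzan}. In the version of Arhrib, B\oe hm, Ma and Yuan, the DM is a right-handed neutrino that annihilates into active neutrinos through a light scalar \cite{Arhrib}. Fiaschi, Klasen, Vargas, Weinheimer and Zeinstra scanned this model with two right-handed neutrinos, fixed quartic couplings, normal ordering and a real Casas-Ibarra angle \cite{Fiaschi}. They found BR$(\mu\to e\gamma)\gtrsim10^{-17}$ and, after imposing the LFV limits, a DM-electron cross section $\se\lesssim10^{-52}$~cm$^2$. They concluded that an upgrade of MEG would test nearly all of the model. Related models with light Dirac DM have since been studied with \cite{Herms} and without \cite{Okawa,Iguro} neutrino masses, and lower bounds on LFV have been obtained in a three-loop model \cite{Seto}. We know of no bound on $\se$ that covers the whole SLIM parameter space.

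In this paper we derive such a bound and show that it cannot be lowered. Our starting point is due to Ibarra, who observed for the supersymmetric seesaw with two right-handed neutrinos that the off-diagonal entries of the matrix controlling LFV fix its diagonal entries \cite{Ibarra}. He also reconstructed the seesaw parameters from this matrix, following Ref.\ \cite{Davidson}, including the case of a vanishing $e\mu$ entry. We show that in the SLIM model one diagonal entry of the analogous matrix bounds the DM-electron amplitude. We then determine exactly which part of this entry belongs to the DM particle, and we bound the trace from below with the relic density.

We define the model in Sec.\ \ref{sec:2} and impose collider and neutrino data in Sec.\ \ref{sec:3} and the relic density in Sec.\ \ref{sec:4}. Three results follow. First, we locate in Sec.\ \ref{sec:5} all blind spots, {\it i.e.} all points where $\mu\to e\gamma$ vanishes. Second, we obtain there a lower bound on LFV that also holds at these points. Third, we prove in Sec.\ \ref{sec:6} the optimal upper bound on $\se$ and construct a thermal relic close to it. Sec.\ \ref{sec:7} contains our conclusions and the extension to other models.

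\section{The SLIM model and its scalar spectrum}
\label{sec:2}

\subsection{Fields and Lagrangian}

The $Z_2$-odd fields are a scalar doublet $\eta=(\eta^+,\eta^0)^T$, a complex scalar singlet $\rho$ and two Majorana neutrinos $N_{1,2}$. The DM particle is $N_1$. With the SM Higgs doublet $\Phi$, the potential and the Yukawa interaction are \cite{Arhrib,Fiaschi}
\begin{align}
 V={}&m_1^2|\Phi|^2+m_2^2|\eta|^2+m_3^2|\rho|^2+\tfrac12m_4^2(\rho^2+\rho^{*2})
 +\mu(\eta^\dagger\Phi\rho+{\rm h.c.})\nonumber\\
 &+\tfrac12\lambda_1|\Phi|^4+\tfrac12\lambda_2|\eta|^4+\tfrac12\lambda_3|\rho|^4
 +\lambda_4|\eta|^2|\Phi|^2+\lambda_5|\eta^\dagger\Phi|^2
 +\lambda_6|\rho|^2|\Phi|^2+\lambda_7|\rho|^2|\eta|^2,\\
 \mathcal L_Y={}&-y_{\alpha i}\,\overline{N_i}\,(\nu_{\alpha L}\eta^0-\ell_{\alpha L}\eta^+)+{\rm h.c.}
\end{align}
The coupling $y$ is called $\lambda_8$ in Ref.\ \cite{Fiaschi}, and we write $y_i$ for the vector $(y_{ei},y_{\mu i},y_{\tau i})^T$. Unless stated otherwise, each amplitude is taken at its leading order. We neglect $m_{N_1}^2/\mc^2$, which is below 1\% for the masses of interest.

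\subsection{Scalar masses and mixing}
\label{sec:2.2}

With $v^2=1/(\sqrt2G_F)$, the charged scalar has the mass $\mc^2=m_2^2+\lambda_4v^2/2$. The real and imaginary parts of $(\eta^0,\rho)$ have the mass matrices
\begin{equation}
 \begin{pmatrix}A&B\\B&C\pm m_4^2\end{pmatrix},\qquad
 A=\mc^2+\frac{\lambda_5v^2}2,\quad B=\frac{\mu v}{\sqrt2},\quad C=m_3^2+\frac{\lambda_6v^2}2 .
\end{equation}
For small $m_4$ the eigenstates form two complex scalars, a light one $\zeta$ of mass $m_\zeta$ and a heavy one of mass $M_0$. We write the light eigenvector as $(s,c)$, so that $s^2=1-c^2$ is the doublet fraction of $\zeta$. Then
\begin{equation}
 A-m_\zeta^2=c^2(M_0^2-m_\zeta^2),\quad B=-sc(M_0^2-m_\zeta^2),\quad C-m_\zeta^2=s^2(M_0^2-m_\zeta^2).
 \label{eq:mix}
\end{equation}
The Higgs interaction $-\lambda_hv\,h|\zeta|^2$ follows from $\lambda_hv=\partial m_\zeta^2/\partial v$, which gives
\begin{equation}
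 \lambda_h=s^2(\lambda_4+\lambda_5)+c^2\lambda_6+2scB/v^2 .
\end{equation}
Since $scB=-s^2(A-m_\zeta^2)$, the coupling $\lambda_5$ cancels, and we obtain
\begin{equation}
 \hat\lambda\equiv\frac{2s^2\mc^2}{v^2}=s^2\lambda_4+c^2\lambda_6-\lambda_h+\frac{2s^2m_\zeta^2}{v^2}.
 \label{eq:lhat}
\end{equation}

\section{Collider and neutrino constraints}
\label{sec:3}

\subsection{Invisible $Z$ and Higgs decays}
\label{sec:3.1}

The light scalar adds to the $Z$ width the amount \cite{Arhrib}
\begin{equation}
 \Gamma(Z\to\zeta\zeta^*)=s^4\,\frac{\sqrt2G_Fm_Z^3}{48\pi}=s^4\cdot83~{\rm MeV}.
\end{equation}
Ref.\ \cite{Arhrib} allows 4.2~MeV, or $s^2\le0.23$. The scan of Ref.\ \cite{Fiaschi} fixes $A=0.227\,v^2$ and $C=2.3\,v^2$. By Eq.\ \eqref{eq:mix} its light scalar is then mostly a doublet, with $s^2\simeq C/(A+C)=0.91$, and the additional width is 69~MeV. Although a check of $Z$ decays is reported there, these couplings are therefore excluded. This is one reason to seek bounds that do not depend on the potential.

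The invisible Higgs width is $\Gamma(h\to\zeta\zeta^*)=\lambda_h^2v^2/(16\pi m_h)$. The limit of 10.7\% on the branching ratio \cite{ATLASinv} gives $|\lambda_h|<0.008$. For $m_\zeta\le10$~GeV, Eq.\ \eqref{eq:lhat} thus implies
\begin{equation}
 \hat\lambda<\max(\lambda_4,\lambda_6)+0.01 .
 \label{eq:lmax}
\end{equation}
The doublet may be very heavy \cite{Farzan}, but the product $s\,\mc$ cannot be large. Without the coupling $\lambda_6$, the corresponding limit on the mixing was discussed in Refs.\ \cite{Okawa,Iguro}. As in Ref.\ \cite{Fiaschi}, we also require $\mc\ge98.5$~GeV.

\subsection{Neutrino masses and mixings}
\label{sec:3.2}

The one-loop mass matrix \cite{Arhrib} can be written as\footnote{The prefactor in Refs.\ \cite{Arhrib,Fiaschi} is twice as large. This only rescales $m_4$ and affects none of our bounds.}
\begin{equation}
 M=\sum_i\Lambda_i\,y_iy_i^T,\qquad
 \Lambda_i=\frac{m_{N_i}}{32\pi^2}\int_0^\infty\frac{q^2\,dq^2}{q^2+m_{N_i}^2}\,(G_I-G_R).
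 \label{eq:Mnu}
\end{equation}
Here $G_{R,I}=(q^2+C\pm m_4^2)/\Pi_{R,I}$ are the Euclidean propagators of the neutral doublet components, with $\Pi_{R,I}=(q^2+A)(q^2+C\pm m_4^2)-B^2$. Their difference is $2m_4^2B^2/(\Pi_R\Pi_I)$. We may take $m_4^2>0$, so both $\Lambda_i$ are positive. For $m_4\ll m_\zeta\ll M_0$ and $a_i=m_{N_i}^2/m_\zeta^2$,
\begin{equation}
 \Lambda_i\le\frac{s^2c^2m_4^2\,m_{N_i}}{16\pi^2m_\zeta^2}\,I(a_i),\qquad
 I(a)=\int_0^\infty\frac{w\,dw}{(w+a)(w+1)^2}=\frac{1-a+a\ln a}{(1-a)^2}.
 \label{eq:Lam}
\end{equation}
We have dropped a factor $(1+q^2/M_0^2)^{-2}$ from the integrand, so equality holds for $m_{N_i}\ll M_0$. In this regime $m_4^2$ rescales both $\Lambda_i$ at a fixed ratio. We will need the inequalities
\begin{equation}
 \frac{8}{9(1+a)}\le I(a)\le\frac{\ln(1+a)}a .
 \label{eq:Ibounds}
\end{equation}
The upper one follows from $(w+a)(w+1)\ge w(w+1+a)$. For the lower one, substitute $x=w/(w+1)$ to get $I=\int_0^1x\,dx/[x+a(1-x)]$. The Cauchy-Schwarz inequality then gives $I\cdot(1+a)/2\ge(\int_0^1\sqrt x\,dx)^2=4/9$.

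The matrix $M$ has rank two. We call its non-zero masses $m_a<m_b$ and the corresponding columns of the PMNS matrix $U_{a,b}$. The remaining column $u$ is the first one for normal ordering (NO) and the third one for inverted ordering (IO). All solutions of Eq.\ \eqref{eq:Mnu} are given by \cite{Casas,IbarraRoss}
\begin{align}
 \sqrt{\Lambda_1}\,y_1&=\sqrt{m_a}\cos z\;U_a^*+\sqrt{m_b}\sin z\;U_b^*,\nonumber\\
 \pm\sqrt{\Lambda_2}\,y_2&=-\sqrt{m_a}\sin z\;U_a^*+\sqrt{m_b}\cos z\;U_b^*,
\end{align}
with a complex angle $z$. Both $\Lambda_i|y_i|^2$ lie between $m_a$ and $m_b$ times $|\cos z|^2+|\sin z|^2$. For every $z$ we therefore have
\begin{equation}
 \sum_\alpha u_\alpha y_{\alpha i}=0\qquad{\rm and}\qquad
 \Lambda_2|y_2|^2\ge\frac{m_a}{m_b}\,\Lambda_1|y_1|^2 .
 \label{eq:null}
\end{equation}
The first relation fixes the $\tau$ components of $y_i$, and $u^TM=0$ fixes those of $M$ in the same way. It is thus enough to solve Eq.\ \eqref{eq:Mnu} in the $(e,\mu)$ block, which we denote by a hat. By unitarity of the PMNS matrix,
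\begin{equation}
 \Delta\equiv|\det\hat M|=m_am_b|u_\tau|^2 .
\end{equation}

For numerical values we use the NuFIT 6.0 best fit including atmospheric data \cite{NuFit}. In NO we set $\delta_{\rm CP}=\pi$, which lies within its $1\sigma$ range. Then $m_a=8.65$~meV, $m_b=50.1$~meV, $u=(0.8226,-0.3192,0.4706)$, $\Delta=96.1$~meV$^2$ and
\begin{equation}
 \hat M=\begin{pmatrix}1.110&-5.058\\-5.058&23.04\end{pmatrix}{\rm meV}
 +e^{i\varphi}\begin{pmatrix}2.606&3.145\\3.145&3.795\end{pmatrix}{\rm meV},
 \label{eq:Mnum}
\end{equation}
where $\varphi$ is the Majorana phase. In IO we have $m_a/m_b=0.985$ and $|u_\alpha|=(0.149,0.733,0.663)$.

\section{Relic density and the DM coupling to neutrinos}
\label{sec:4}

The DM couples to $\zeta$ and the active neutrinos with the strength $g=|s|\,|y_1|$. In this section we assume standard freeze-out without coannihilation, and $m_4\ll m_\zeta\ll|s|\min(M_0,\mc)$. The process $N_1N_1\to\nu\bar\nu$ through $\zeta$ exchange then dominates. These assumptions are needed for the lower bound of Sec.\ \ref{sec:5.3}, but not for the upper bound of Sec.\ \ref{sec:6.1}.

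The annihilation proceeds in the $p$-wave. With $r=m_{N_1}/m_\zeta<1$, the neutrino part of the cross section of Ref.\ \cite{Kubo} is
\begin{equation}
 \langle\sigma v\rangle=\sigma_0\,\frac T{m_{N_1}},\qquad
 \sigma_0=\frac{g^4}{8\pi m_\zeta^2}\,\frac{r^2(1+r^4)}{(1+r^2)^4}.
\end{equation}
In the usual freeze-out approximation \cite{Kolb},
\begin{equation}
 \Omega h^2=\frac{2.14\cdot10^9\,x_f^2~{\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,\sigma_0},\qquad
 x_f=\ln\Theta-\tfrac32\ln\ln\Theta,\qquad
 \Theta=\frac{0.152\,M_{\rm Pl}\,m_{N_1}\sigma_0}{\sqrt{g_*}} .
\end{equation}
The observed abundance therefore requires
\begin{equation}
 g^2=k\,m_\zeta\,\frac{(1+r^2)^2}{r\sqrt{1+r^4}},\qquad
 k\equiv\sqrt{8\pi\sigma_0}=1.9\cdot10^{-4}\,x_f\,g_*^{-1/4}~{\rm GeV}^{-1}.
 \label{eq:relic}
\end{equation}
For $m_{N_1}=200$~MeV one has $g_*\simeq10.8$, $x_f\simeq18.9$ and $k\simeq2.0\cdot10^{-3}$~GeV$^{-1}$. Between 10~MeV and 5~GeV, $k$ stays in the range $(1.5\,...\,2.0)\cdot10^{-3}$~GeV$^{-1}$. The uncertainty of the approximation, about 10\%, enters only through $k$. From $(1+r^2)^2\ge4r^2$ and $\sqrt{1+r^4}\le\min(\sqrt2,1+r^2)$ we obtain
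\begin{equation}
 g^2\ge2\sqrt2\,k\,m_{N_1}\qquad{\rm and}\qquad g^2\ge k\,m_\zeta\,\frac{1+r^2}r .
 \label{eq:gmin}
\end{equation}

\section{Lepton flavour violation and its blind spots}
\label{sec:5}

\subsection{Sum rules and experimental limits}

Let $\Br_{\alpha\beta}$ be the rate of the radiative decay between the flavours $\alpha$ and $\beta$, divided by the rate of the corresponding decay with two neutrinos. The loop of $N_i$ and $\eta^\pm$ gives \cite{Kubo,Toma}
\begin{equation}
 \Br_{\alpha\beta}=\frac{\alpha_{\rm em}}{768\pi G_F^2}\,|D_{\alpha\beta}|^2,\qquad
 D=\sum_ix_ix_i^\dagger,\qquad x_i=\frac{\sqrt{f_i}}{\mc}\,y_i ,
 \label{eq:BR}
\end{equation}
where $f_i=f(\xi_i)$, $\xi_i=m_{N_i}^2/\mc^2$ and
\begin{equation}
 f(\xi)=\frac{1-6\xi+3\xi^2+2\xi^3-6\xi^2\ln\xi}{(1-\xi)^4}
 =\int_0^1\frac{6w(1-w)\,dw}{1+\xi(1-w)/w}\ge\frac1{1+2\xi}.
 \label{eq:f}
\end{equation}
The last step is Jensen's inequality. For the DM particle, $f_1=1$. The limits on the branching ratios are $1.5\cdot10^{-13}$ for $\mu\to e\gamma$ \cite{MEG}, $3.3\cdot10^{-8}$ for $\tau\to e\gamma$ \cite{BaBar} and $4.2\cdot10^{-8}$ for $\tau\to\mu\gamma$ \cite{Belle}. In units of GeV$^{-2}$, they correspond to
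\begin{equation}
 |D_{e\mu}|<2.6\cdot10^{-9},\qquad|D_{e\tau}|<2.89\cdot10^{-6},\qquad|D_{\mu\tau}|<3.30\cdot10^{-6}.
 \label{eq:Dlim}
\end{equation}

Eq.\ \eqref{eq:null} implies $\sum_\alpha u_\alpha D_{\alpha\beta}=0$, the analogue of the relations of Ref.\ \cite{Ibarra}. Hence
\begin{equation}
 |u_\beta|\,D_{\beta\beta}\le\sum_{\alpha\ne\beta}|u_\alpha|\,|D_{\alpha\beta}| ,
 \label{eq:sum}
\end{equation}
with equality for $\beta=e$ and $\beta=\mu$ if $D_{e\mu}=0$. In NO this gives
\begin{equation}
 D_{ee}\le D_{ee}^{\max}=1.65\cdot10^{-6}~{\rm GeV}^{-2},\qquad
 D_{\mu\mu}\le D_{\mu\mu}^{\max}=2.95\,D_{ee}^{\max}.
 \label{eq:Dmax}
\end{equation}

\subsection{Vanishing of $\mu\to e\gamma$}
\label{sec:5.2}

In terms of the $x_i$, the mass matrix is $M=\sum_i\kappa_ix_ix_i^T$ with $\kappa_i=\Lambda_i\mc^2/f_i>0$. Apart from an overall scale, the dark spectrum enters the flavour structure only through
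\begin{equation}
 K=\frac{\kappa_1}{\kappa_2}=\frac{\Lambda_1f_2}{\Lambda_2f_1}.
\end{equation}
Let $X$ be the $2\times2$ matrix with the columns $\hat x_1$ and $\hat x_2$, and let $\kappa={\rm diag}(\kappa_1,\kappa_2)$. Then $\hat D=XX^\dagger$ and $\hat M=X\kappa X^T$, and $X$ is invertible because $\Delta\ne0$.

The entry $D_{e\mu}$ vanishes if and only if $X=\sqrt{D_{ee}}\,{\rm diag}(1,\sqrt t)\,W$, with $W$ unitary and $t=D_{\mu\mu}/D_{ee}>0$. The mass matrix is then reproduced if and only if
\begin{equation}
 \begin{pmatrix}M_{ee}&M_{e\mu}/\sqrt t\\M_{e\mu}/\sqrt t&M_{\mu\mu}/t\end{pmatrix}=D_{ee}\,W\kappa W^T .
 \label{eq:takagi}
\end{equation}
By Takagi's factorisation, such a $W$ exists exactly when the left-hand side has the singular values $D_{ee}\kappa_{1,2}$. Their product fixes $D_{ee}^2=\Delta/(t\kappa_1\kappa_2)$. The sum of their squares, divided by their product, gives
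\begin{equation}
 t\,|M_{ee}|^2+2|M_{e\mu}|^2+\frac{|M_{\mu\mu}|^2}t=\Big(K+\frac1K\Big)\Delta .
 \label{eq:t}
\end{equation}
The positive roots of this equation describe all blind spots. For $M_{ee}M_{\mu\mu}\ne0$, we minimise over $t$ and find that {\em a blind spot exists if and only if}
\begin{equation}
 K+\frac1K\ge\frac2\Delta\left(|M_{ee}M_{\mu\mu}|+|M_{e\mu}|^2\right).
 \label{eq:exist}
\end{equation}
For the matrix \eqref{eq:Mnum}, the right-hand side is below 3.5 for every $\varphi$. Any spectrum with $K>3.2$ or $K<0.31$ thus has a blind spot for every Majorana phase. The neutrino masses alone therefore place no lower bound on $\mu\to e\gamma$.

\subsection{A lower bound from the relic density}
\label{sec:5.3}

The three radiative decays cannot all be suppressed. Dividing Eq.\ \eqref{eq:sum} by $|u_\beta|$ and summing over $\beta$ gives
\begin{equation}
 {\rm Tr}\,D\le\sum_{\alpha<\beta}w_{\alpha\beta}|D_{\alpha\beta}|,\qquad
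 w_{\alpha\beta}=\Big|\frac{u_\alpha}{u_\beta}\Big|+\Big|\frac{u_\beta}{u_\alpha}\Big| .
\end{equation}
The weights add up to 7.4 in NO and 11.8 in IO. On the other hand, Eqs.\ \eqref{eq:null} and \eqref{eq:lhat} give
\begin{equation}
 {\rm Tr}\,D=|x_1|^2+|x_2|^2\ge\Big(1+K\frac{m_a}{m_b}\Big)|x_1|^2,\qquad
 |x_1|^2=\frac{g^2}{s^2\mc^2}=\frac{2\sqrt2\,G_F\,g^2}{\hat\lambda}.
\end{equation}
From Eqs.\ \eqref{eq:Lam} and \eqref{eq:Ibounds} we have
\begin{equation}
 K\ge f_2\,\frac{r\,I(r^2)}{\sqrt{a_2}\,I(a_2)}\ge\frac89\,\frac r{1+r^2}\,\frac{f_2\sqrt{a_2}}{\ln(1+a_2)} .
\end{equation}
We bound $g^2$ with the first inequality in Eq.\ \eqref{eq:gmin} and $Kg^2$ with the second one, where $r$ cancels. The result is
\begin{equation}
 \sum_{\alpha<\beta}w_{\alpha\beta}\sqrt{\Br_{\alpha\beta}}\;\ge\;
 \sqrt{\frac{\alpha_{\rm em}}{96\pi}}\;\frac k{\hat\lambda}
 \left[2\sqrt2\,m_{N_1}+\frac{8m_a}{9m_b}\,\frac{f_2\,m_{N_2}}{\ln(1+m_{N_2}^2/m_\zeta^2)}\right].
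 \label{eq:floor}
\end{equation}

This holds for every complex $z$ and all phases. It does not weaken for a heavy charged scalar, because $\hat\lambda$ is limited by Eq.\ \eqref{eq:lmax}. Nor does it disappear for light DM, because the second term does not contain $m_{N_1}$. For $m_{N_2}=10\,...\,200$~GeV, as in Ref.\ \cite{Fiaschi}, and $m_\zeta\ge10$~MeV, Eq.\ \eqref{eq:f} shows that the last fraction exceeds 0.70~GeV. With $k\ge1.5\cdot10^{-3}$~GeV$^{-1}$ we find
\begin{equation}
 \max_{\alpha<\beta}\Br_{\alpha\beta}\gtrsim\frac{1.1\cdot10^{-14}}{\hat\lambda^2}\ \ {\rm(NO)},\qquad
 \max_{\alpha<\beta}\Br_{\alpha\beta}\gtrsim\frac{1.4\cdot10^{-13}}{\hat\lambda^2}\ \ {\rm(IO)}.
\end{equation}
At a blind spot, this bound applies to the two $\tau$ decays.

\section{Electron recoil cross section and experimental reach}
\label{sec:6}

The scattering on a fermion $f$ is described by
\begin{equation}
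 \mathcal L_{\rm eff}=-\frac{C_f}2\,(\overline{N_1}\gamma^\mu P_RN_1)(\bar f\gamma_\mu P_Lf).
 \label{eq:Leff}
\end{equation}
Integrating out $\eta^\pm$ and applying a Fierz transformation gives $C_e=|y_{e1}|^2/\mc^2=|x_{e1}|^2$. At small velocity only the product of the two axial currents survives. Its coefficient is $d=C_f/8$, and the standard result for Majorana DM on a spin-$\frac12$ target is $12\mu_{\chi f}^2d^2/\pi$ \cite{Jungman}, where $\mu_{\chi f}$ is the reduced mass. Thus
\begin{equation}
 \se=\frac{3\mu_{\chi e}^2}{16\pi}\,C_e^2 ,
 \label{eq:sigma}
\end{equation}
with a constant DM form factor. The expression used in Ref.\ \cite{Fiaschi} is larger by a factor of $16/3$.

\subsection{The optimal upper bound}
\label{sec:6.1}

The contributions of $N_1$ and $N_2$ can cancel in $D_{e\mu}$, but not in $D_{ee}=|x_{e1}|^2+|x_{e2}|^2$. Hence $C_e\le D_{ee}$. Combining this with Eqs.\ \eqref{eq:sum}, \eqref{eq:BR} and \eqref{eq:sigma}, we arrive at our main result,
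\begin{equation}
 \se\le\frac{144\,G_F^2\,\mu_{\chi e}^2}{\alpha_{\rm em}}
 \left(\Big|\frac{u_\mu}{u_e}\Big|\sqrt{\Br_{e\mu}}+\Big|\frac{u_\tau}{u_e}\Big|\sqrt{\Br_{e\tau}}\right)^2 .
 \label{eq:main}
\end{equation}
Since $\mu_{\chi e}<m_e$, the prefactor is at most $2.73\cdot10^{-40}$~cm$^2$, and no parameter of the dark sector remains. The current limits give
\begin{equation}
 \se\le1.7\cdot10^{-47}~{\rm cm}^2\ \ {\rm(NO)},\qquad
 \se\le1.0\cdot10^{-45}~{\rm cm}^2\ \ {\rm(IO)}.
 \label{eq:mainnum}
\end{equation}
For mixing angles anywhere in their $3\sigma$ ranges and any $\delta_{\rm CP}$, $|u_\tau/u_e|$ stays below 0.67 (NO) and 5.2 (IO). The two numbers then become $2.3\cdot10^{-47}$~cm$^2$ and $1.4\cdot10^{-45}$~cm$^2$.

To prove optimality, we determine the share of $N_1$ in $D_{ee}$. Inserting $M=\sum_i\kappa_ix_ix_i^T$ shows that
\begin{equation}
 M_{ee}x_{\mu2}-M_{e\mu}x_{e2}=\kappa_1x_{e1}\det X,\qquad
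 M_{ee}x_{\mu1}-M_{e\mu}x_{e1}=-\kappa_2x_{e2}\det X .
\end{equation}
We add the squared moduli and use $\kappa_1\kappa_2|\det X|^2=\Delta$ to obtain the identity
\begin{equation}
 \Big(K|x_{e1}|^2+\frac{|x_{e2}|^2}K\Big)\Delta
 =|M_{ee}|^2D_{\mu\mu}+|M_{e\mu}|^2D_{ee}-2\,{\rm Re}\,(M_{ee}^*M_{e\mu}D_{e\mu}).
 \label{eq:ident}
\end{equation}
At a blind spot with $K\ne1$, it gives
\begin{equation}
 p\equiv\frac{C_e}{D_{ee}}=\frac{1-K\,(t|M_{ee}|^2+|M_{e\mu}|^2)/\Delta}{1-K^2}.
 \label{eq:p}
\end{equation}
Eq.\ \eqref{eq:sum} is an equality there, so $\se$ is exactly $p^2$ times the right-hand side of Eq.\ \eqref{eq:main}.

Now let $m_{N_1}/m_\zeta\to0$, so that $K\to0$ by Eq.\ \eqref{eq:Lam}. Condition \eqref{eq:exist} is then satisfied, and the smaller root of Eq.\ \eqref{eq:t} is $t\simeq K|M_{\mu\mu}|^2/\Delta\to0$. Consequently $p\to1$ and $|D_{\mu\tau}/D_{e\tau}|=t\,|u_\mu/u_e|\to0$. By choosing $m_4$, we can place $\tau\to e\gamma$ at its limit, while $\mu\to e\gamma$ vanishes and $\tau\to\mu\gamma$ is small. In both orderings, Eq.\ \eqref{eq:mainnum} is therefore the strongest bound that oscillation data and radiative decays can give.

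The identity \eqref{eq:ident} also sharpens the bound when $K$ is large, as happens for MeV scalars and a heavy $N_2$. In NO, we drop the term with $x_{e2}$ and insert Eqs.\ \eqref{eq:Mnum}, \eqref{eq:Dlim} and \eqref{eq:Dmax}. The right-hand side is at most $(59.3-14.7\cos\varphi)~{\rm meV}^2\,D_{ee}^{\max}$, so that at tree level
\begin{equation}
 C_e\le D_{ee}^{\max}\,\min\Big(1,\frac{0.78}K\Big).
 \label{eq:largeK}
\end{equation}
For $K\to\infty$ and $\varphi=\pi$, the smaller root of Eq.\ \eqref{eq:t} gives $Kp\to|M_{e\mu}|^2/\Delta=0.70$. The scaling with $K$ is thus exact, and the constant is within about 10\% of the best one.

\subsection{$Z$ exchange at one loop}

One loop correction needs separate attention, since it is logarithmically enhanced and does not require a coupling to electrons. This is the induced $Z$ vertex, known from the scotogenic model \cite{IYZ} and from neutrino portals \cite{Batell}. The anapole moment is suppressed by the velocity, and Higgs exchange by the fermion masses.

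At zero momentum transfer, the $Z$ field is a constant background $a_\mu$ coupled to $T_3-Q\sin^2\theta_W$. For massless leptons, we remove it from the kinetic terms of the lepton and $\eta$ doublets by a phase rotation linear in the coordinates. This leaves $\mathcal L_Y$ unchanged. To preserve the mass mixing, $\rho$ must be rotated like $\eta^0$, and so acquires the charge $+\frac12$. The only remaining diagram is the self-energy of $N_1$ with an insertion $q\cdot a$ on a $\rho$ line of momentum $q$.

We take $m_4\ll m_\zeta$ and neglect the external momentum, which does not affect the logarithm. The angular average replaces $q^\mu q^\nu$ by $q^2g^{\mu\nu}/4$, and the right-handed component of $N_1$ obtains the effective weak isospin
\begin{equation}
 T_3^{\rm eff}=\frac{|y_1|^2}4\int\frac{d^4q_E}{(2\pi)^4}
 \left[\frac{sc}{q_E^2+m_\zeta^2}-\frac{sc}{q_E^2+M_0^2}\right]^2=\frac{g^2c^2L}{64\pi^2},\qquad
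 L\simeq\ln\frac{M_0^2}{m_\zeta^2}-2 .
\end{equation}
The neutral-current interaction $-4\sqrt2G_FT_3^{\rm eff}T_3^f(\overline{N_1}\gamma^\mu P_RN_1)(\bar f\gamma_\mu P_Lf)$ then leads to the axial couplings
\begin{equation}
 C_e=|x_{e1}|^2-C_Z,\qquad C_u=-C_d=C_Z,\qquad C_Z=\frac{\sqrt2\,G_F\,g^2c^2L}{16\pi^2}>0 .
 \label{eq:CZ}
\end{equation}

The interference is destructive, so $|C_e|\le\max(|x_{e1}|^2,C_Z)$. Eq.\ \eqref{eq:mainnum} therefore remains valid as long as $C_Z\le D_{ee}^{\max}$, {\it i.e.} for $g^2L\le15$. In the mass ranges of Ref.\ \cite{Fiaschi}, $m_\zeta\le8$~GeV and $r\ge0.1$, Eq.\ \eqref{eq:relic} gives $g^2\lesssim0.17$. The condition then holds for any $M_0$ below the Planck mass.

Eq.\ \eqref{eq:CZ} also shows that the DM scatters on nucleons. Neglecting the strange-quark spin, the spin-dependent cross section is
\begin{equation}
 \sigma_{\chi n}^{\rm SD}=\frac{3\mu_{\chi n}^2}{16\pi}\,g_A^2\,C_Z^2,\qquad g_A=1.27 .
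 \label{eq:SD}
\end{equation}
For given $m_{N_1}$ and $m_\zeta$, the relic density fixes $C_Z$ up to the slowly varying factor $c^2L$, whatever the flavour structure.

\subsection{A thermal relic close to the bound}

\begin{table}[t]
 \caption{\label{tab:1}A thermal relic at a blind spot, for NO with $\delta_{\rm CP}=\pi$ and $\varphi=0$.}
 \vspace*{2mm}\centering
 \begin{tabular}{|l|c|}
 \hline
 Input & Value\\ \hline
 $m_{N_1},\ m_\zeta,\ m_{N_2}$ & 0.2 GeV, 2 GeV, 10 GeV\\
 $\mc\simeq M_0$ & 750 GeV\\
 $s^2,\ m_4$ & 0.0147, 1.04 MeV\\
 $y_1^T$ & $(0.8609,\ 0.1149,\ -1.4269)$\\
 $y_2^T$ & $(-0.0938,\ 1.0550,\ 0.8794)$\\ \hline\hline
 Derived quantity & Value\\ \hline
 $\Lambda_1,\ \Lambda_2$ & 4.7 meV, 24 meV\\
 $g^2,\ \hat\lambda$ & 0.041, 0.27\\
 $\Gamma(Z\to\zeta\zeta^*)$ & 0.02 MeV\\
 BR$(\tau\to e\gamma)$, BR$(\tau\to\mu\gamma)$ & $2.2\cdot10^{-8}$, $7\cdot10^{-9}$\\
 $|x_{e1}|^2,\ C_Z$ & $1.32\cdot10^{-6}$ GeV$^{-2}$, $4.2\cdot10^{-8}$ GeV$^{-2}$\\
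 $\se,\ \sigma_{\chi n}^{\rm SD}$ & $1.0\cdot10^{-47}$ cm$^2$, $2\cdot10^{-45}$ cm$^2$\\ \hline
 \end{tabular}
\end{table}

The limit $K\to0$ is not needed to come close to the bound. Tab.\ \ref{tab:1} shows a point with real couplings whose values of $m_{N_1}$, $m_\zeta$, $m_{N_2}$ and $m_4$ lie in the ranges of Ref.\ \cite{Fiaschi}. Its masses give $K=0.1\,I(0.01)/[5\,I(25)]\simeq0.197$. Eqs.\ \eqref{eq:t} and \eqref{eq:p} then yield $t=1.50$ and $p=0.988$. The Yukawa couplings follow from Eqs.\ \eqref{eq:takagi} and \eqref{eq:null} with the choice $D_{ee}\mc^2=0.75$. The relic density fixes $s^2$, and the neutrino mass scale fixes $m_4$. One can check directly that the listed vectors reproduce Eq.\ \eqref{eq:Mnum} and that $y_{e1}y_{\mu1}+y_{e2}y_{\mu2}$ vanishes within rounding.

For the potential we take $\lambda_4=-\lambda_5=\lambda_6=\mu^2/A\simeq0.27$ and $\lambda_{2,3,7}>0$. Then $m_2^2=A$ and $m_3^2=m_\zeta^2M_0^2/A>m_4^2$. The terms of $V$ that are quadratic in the dark fields become
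\begin{equation}
 A\Big|\eta+\frac\mu A\Phi\rho\Big|^2+\lambda_4\big(|\eta|^2|\Phi|^2-|\eta^\dagger\Phi|^2\big)
 +m_3^2|\rho|^2+m_4^2\,{\rm Re}\,\rho^2\ge0 .
\end{equation}
The electroweak vacuum is thus the global minimum at tree level, and $\lambda_h={\cal O}(m_\zeta^2/v^2)$ is negligible.

The charged scalar lies above the slepton limit of 700~GeV \cite{ATLASslep}. The scale $(C_e/2)^{-1/2}\simeq1.2$~TeV of the contact interaction is beyond the LEP monophoton reach of about 0.5~TeV \cite{Fox}. The exchange of $\eta^\pm$ also induces $\tau\to eN_1N_1$, at a rate below $|x_{e1}x_{\tau1}|^2/(32G_F^2)$ times that of $\tau\to e\nu\bar\nu$. Its branching ratio is thus below $2\cdot10^{-4}$, compared with a limit of $5.8\cdot10^{-4}$ \cite{tauDM}. The LFV three-body decays of the $\tau$ are dominated by box diagrams \cite{Toma}, whose four-lepton coefficient is $(yy^\dagger)_{\alpha\beta}(yy^\dagger)_{\gamma\delta}/(128\pi^2\mc^2)$. They have branching ratios of at most about $3\cdot10^{-9}$, while the limits exceed $10^{-8}$ \cite{Belle3l}. The one-loop amplitudes for $\mu\to3e$ and $\mu$-$e$ conversion cancel together with $D_{e\mu}$, up to negligible terms of relative size $\xi_2|\ln\xi_2|\sim10^{-3}$.

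Including $C_Z$, the cross section at this point is about 90\% of the right-hand side of Eq.\ \eqref{eq:main}. It exceeds the maximum found in Ref.\ \cite{Fiaschi} by five orders of magnitude. The blind spot is narrow, as the MEG II limit lets $y_{\mu1}$ vary by only $\pm1.5\%$, and a random scan can easily miss it. Without a cancellation one has $C_e\sim|D_{e\mu}|$ and $\se\sim2.7\cdot10^{-40}~{\rm cm}^2\cdot\Br_{e\mu}$, which explains the earlier value of $10^{-52}$~cm$^2$.

We have not computed the two-loop terms of relative size $y^2/(16\pi^2)$. They displace the blind spot and may leave a $\mu\to3e$ signal, but they change the upper bound only perturbatively, since it relies on no cancellation. In IO we claim optimality only with respect to oscillation data and radiative decays. The larger couplings needed there can be restricted further by $\tau\to3e$.

\subsection{Experimental reach}

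Ionisation-only searches in liquid xenon now reach $6.3\cdot10^{-42}$~cm$^2$ for a heavy mediator and a DM mass of 200~MeV (see the review \cite{Review}). For unpolarised, non-relativistic electrons, this limit applies to Eq.\ \eqref{eq:sigma}. It lies above our bound by a factor of $4\cdot10^5$ in NO and $6\cdot10^3$ in IO. An electron recoil signal at the present sensitivity would require BR$(\tau\to e\gamma)\gtrsim10^{-2}$ and $2\cdot10^{-4}$, respectively, and would thus rule out $N_1$ as its source for all parameters. The bound will decrease in proportion to any future limit on $\tau\to e\gamma$. Better limits on $\mu\to e\gamma$ can lower it by only about 0.2\% or less.

\section{Conclusion}
\label{sec:7}

We have determined how large the electron recoil cross section of right-handed neutrino DM can be in the SLIM model. The bound \eqref{eq:main} depends only on neutrino mixing and two radiative decays, and it is optimal. It amounts to $1.7\cdot10^{-47}$~cm$^2$ in NO and $1.0\cdot10^{-45}$~cm$^2$ in IO, and an explicit thermal relic reaches $1.0\cdot10^{-47}$~cm$^2$. The conclusion of Ref.\ \cite{Fiaschi} that the signal is too small for xenon detectors now holds on the whole parameter space, although with a much smaller margin.

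We have also shown that $\mu\to e\gamma$ searches alone cannot exclude the model, since this decay can vanish whenever Eq.\ \eqref{eq:exist} holds. What the relic density does require, in the absence of coannihilation, is the minimum amount of LFV in Eq.\ \eqref{eq:floor}, which may reside entirely in $\tau$ decays. It also implies the spin-dependent nucleon cross section \eqref{eq:SD}.

The proof of Eq.\ \eqref{eq:main} uses only the rank of the neutrino mass matrix and the positivity of the loop function $f$. It therefore applies to light $N_1$ DM in any model with one inert doublet and two right-handed neutrinos in which Eq.\ \eqref{eq:Mnu} holds for some $\Lambda_i$. This includes the minimal scotogenic model and the real-singlet SLIM model, however the DM is produced. The number of right-handed neutrinos does matter. With three of them and three massive active neutrinos, the factorisation of Sec.\ \ref{sec:5.2} yields any positive diagonal $D$ for suitable $\kappa_i$, as in the seesaw \cite{Davidson}. Radiative decays then no longer bound the cross section.

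\end{document}
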